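\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sump}{\sideset{}{^+}\sum}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The critical $p$-Laplace equation with a singular set]{On the critical $p$-Laplace equation\\ with a singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

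\begin{abstract}
We prove that a positive solution of the critical $p$-Laplace equation, $1<p<n$, defined outside a closed set $\Sigma$ of zero $p$-capacity, grows at most like $\dist(x,\Sigma)^{-\frac{n-p}{p}}$. This is the quasilinear counterpart of a theorem of Chen and Lin, and for $p\neq2$ it was known only for isolated singularities. The exponent is sharp, the constant depends only on $n$ and $p$, and $\Sigma$ needs no regularity. As an application, a singular solution on the complement of a compact set of zero $p$-capacity is symmetric about every hyperplane containing that set, with no assumption on its energy or on its behavior at infinity.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J92, 35B33, 35B45, 35A21, 35B06}

\section{Introduction}

Let $n\geq2$, $1<p<n$, and let $\Sigma$ be a relatively closed subset of an open set $\Omega\subseteq\RR^n$. This paper is about positive solutions of
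\begin{equation}\label{eq}
\Delta_pu+u^{p^*-1}=0,\qquad p^*=\frac{np}{n-p},
\end{equation}
in $\Omega\setminus\Sigma$, which are allowed to be singular on $\Sigma$. We write $d(x):=\dist(x,\Sigma)$, with $d\equiv\infty$ if $\Sigma=\emptyset$, and
$$
q:=p^*-1,\qquad p':=\frac p{p-1},\qquad \sigma:=\frac{n-p}{p},\qquad \nu:=\frac{n-p}{p-1},\qquad \kappa:=\frac{\sigma^{1-p}}{n}.
$$
There are two basic families of solutions. The first consists of the extremals of the Sobolev inequality \cite{Aub,Tal}, or \emph{bubbles}, which we parametrize as
\begin{equation}\label{bubble}
\UU_{\mu,y}:=\VV_{\mu,y}^{-\sigma},\qquad \VV_{\mu,y}(x):=\frac1\mu\Big(\kappa+\frac{|\mu(x-y)|^{p'}}{p'}\Big),\qquad \mu>0,\ y\in\RR^n .
\end{equation}
The second consists of the functions
\begin{equation}\label{cyl}
\big(\sigma^{p-1}(\sigma-k)\big)^{\sigma/p}\dist(x,\RR^k)^{-\sigma},\qquad 0\leq k<\sigma,
\end{equation}
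which blow up along a subspace at the rate dictated by scaling. A singular solution could be much larger than \eqref{cyl} if it carried sharper and sharper bubbles accumulating on $\Sigma$. One is thus led to ask:

\medskip

{\em If $\Sigma$ has zero $p$-capacity, does every positive solution of \eqref{eq} in $\Omega\setminus\Sigma$ satisfy $u\leq Cd^{-\sigma}$ near $\Sigma$?}

\medskip

For $p=2$ the question belongs to the singular Yamabe problem. Singular sets of zero capacity, often fractal ones, arise from locally conformally flat manifolds in the work of Schoen and Yau \cite{SY}, and many singular solutions were constructed in \cite{Sch,MP}. Isolated singularities were described by Caffarelli, Gidas and Spruck \cite{CGS}, and the general case was settled by Chen and Lin \cite{ChL}:

\medskip

{\em If $p=2$ and $\Sigma$ has zero Newtonian capacity, then $u\leq Cd^{-\frac{n-2}2}$ locally near $\Sigma$.}

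\medskip

\noindent Both proofs rest on the Kelvin transform and on moving planes.

For $p\neq2$ there is no Kelvin transform, and even the case $\Sigma=\emptyset$ took much longer. Entire solutions with finite energy were shown to be bubbles in \cite{DMMS,Ve,Sc}. Catino, Monticelli and Roncoroni \cite{CMR} weakened the energy assumption, and removed it for some $n$ and $p$, by means of an integral estimate for a traceless tensor. Ou \cite{Ou} then covered $p>\frac{n+1}3$. Recently Zhang \cite{Zh} obtained the classification for all $1<p<n$, together with the Schoen-type Harnack inequality
\begin{equation}\label{harnack}
\sup_{B_R}u\,\Big(\inf_{B_{2R}}u\Big)^{p-1}\leq CR^{p-n}
\end{equation}
for solutions in $B_{3R}$ (see also \cite{QZ}, and \cite{Le} for anisotropic operators). When $\Sigma$ is a point, Yang \cite{Ya} proved that singular solutions are asymptotic to a Fowler solution and that global ones are radial; see \cite{XY} for subcritical exponents. To our knowledge, for $p\neq2$ the question above has remained open whenever $\Sigma$ is not discrete.

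\medskip

We give an affirmative answer for all $1<p<n$. The capacity of $\Sigma$ is used only to extend $u$ to a \emph{supersolution}, that is, to a function with $-\Delta_pu\geq u^q$ across $\Sigma$ (Definition \ref{def} and Lemma \ref{l-ext}). Thus (i) below is a special case of (ii).

\begin{theorem}\label{t-loc}
Let $\Sigma$ be relatively closed in $B_{3R}$ and let $u$ be a positive weak solution of \eqref{eq} in $B_{3R}\setminus\Sigma$. Suppose that
\begin{itemize}
\item[(i)] $\Sigma$ has zero $p$-capacity, or
\item[(ii)] $u$ is the restriction of a supersolution in $B_{3R}$.
\end{itemize}
Then, with $C=C(n,p)$,
\begin{equation}\label{main}
u(x)\leq C\,d(x)^{-\frac{n-p}p}+C\,R^{p-n}\Big(\inf_{B_{2R}}u\Big)^{1-p}\qquad\text{for all }x\in B_R\setminus\Sigma .
\end{equation}
\end{theorem}

The infimum refers to the extended function. The first term in \eqref{main} is optimal by \eqref{cyl} and the second by \eqref{bubble}. For $\Sigma=\emptyset$ we recover \eqref{harnack}, with a different proof. On the whole space the second term is needed only for bubbles:

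\begin{theorem}\label{t-glob}
Let $\Sigma\subset\RR^n$ be closed and let $u$ be a positive weak solution of \eqref{eq} in $\RR^n\setminus\Sigma$. Suppose that $\Sigma$ has zero $p$-capacity, or that $u$ is the restriction of a supersolution in $\RR^n$. Then either $u$ is a bubble, or
\begin{equation}\label{univ}
u\leq C\,d^{-\frac{n-p}p}\qquad\text{and}\qquad|\nabla u|\leq C\,\frac ud
\end{equation}
in $\RR^n\setminus\Sigma$, with $C=C(n,p)$.
\end{theorem}

Close to the singular set the same bounds hold for local solutions.

\begin{corollary}\label{c-loc}
Let $\Sigma$ have zero $p$-capacity and let $u$ be a positive weak solution of \eqref{eq} in $\Omega\setminus\Sigma$. Then \eqref{univ} holds, with $C=C(n,p)$, at all points of $\Omega\setminus\Sigma$ in some neighborhood of $\Sigma$.
\end{corollary}

When $\Sigma$ is compact, \eqref{univ} also controls $u$ at infinity. The energy may still be infinite there, but this control suffices to prove symmetry. We write $x=(x_1,x')\in\RR\times\RR^{n-1}$.

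\begin{theorem}\label{t-sym}
Let $\Sigma\subset\{x_1\leq0\}$ be a compact set of zero $p$-capacity and let $u$ be a positive weak solution of \eqref{eq} in $\RR^n\setminus\Sigma$ which is not a bubble. Then
$$
u(x_1,x')\leq u(s,x')\qquad\text{whenever }x_1>0,\ |s|\leq x_1\text{ and }(s,x')\notin\Sigma.
$$
\end{theorem}

Applying this on both sides of a hyperplane we obtain:

\begin{corollary}\label{c-sym}
Let $\Sigma$ be a compact set of zero $p$-capacity and let $u$ be a positive weak solution of \eqref{eq} in $\RR^n\setminus\Sigma$ which is not a bubble. Then $u$ is symmetric about every hyperplane containing $\Sigma$. In particular, if $\Sigma\subset\RR^k\times\{0\}$, then $u$ is radial and nonincreasing in the last $n-k$ variables.
\end{corollary}

For example, a solution with two singular points is axially symmetric. Solutions which are singular on a given compact submanifold of dimension $k$, with $\sigma<k\leq n-p$, are provided by \cite{PV}. The case $k=0$ of Corollary \ref{c-sym} is due to Yang \cite{Ya}. For $p=2$, results of this type were proved in \cite{Ter,Sc2,EFS}, and quasilinear problems in bounded domains were treated in \cite{EMS}. We do not obtain symmetry for unbounded $\Sigma$, such as a whole subspace, where the case $p=2$ is known.

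\medskip

The main step is the following rigidity property of bubbles among supersolutions. We set $\UU:=\UU_{1,0}$, $\VV:=\VV_{1,0}$ and $B_\infty:=\RR^n$.

\begin{proposition}\label{p-rig}
There exist $\Lambda,\eps_0>0$, depending only on $n$ and $p$, with the following property. Let $\Lambda\leq L\leq\infty$ and let $u$ be a supersolution in a neighborhood of $\overline B_L$ which is a weak solution in $B_\Lambda$ and satisfies $|u-\UU|\leq\eps_0$ in $B_\Lambda$.
\begin{itemize}
\item[(i)] If $L<\infty$, then $u<2\,\UU$ at some point of $\partial B_L$.
\item[(ii)] If $L=\infty$, then $u$ is a bubble.
\end{itemize}
\end{proposition}

The proofs of \eqref{harnack} in \cite{QZ,Zh} use the Pohozaev identity on large spheres around a concentration point, and this identity is lost once the spheres reach $\Sigma$. We start instead from the idea of \cite{CMR}, which has its roots in \cite{Ob,GS,SZ}: the weighted $L^2$ norm of a traceless tensor on a ball is bounded by a first order quantity on an annulus, so the tensor vanishes if that quantity is small on large annuli. In our situation large annuli meet $\Sigma$. We therefore modify the estimate so that its right-hand side is quadratic in the distance from an arbitrary bubble (Proposition \ref{p-key}), and we let the annulus go to infinity only after linearizing. What is needed from the region containing $\Sigma$ is a one-sided bound, and this follows from the supersolution property. The same tensor was used to measure the distance from a bubble, for functions of finite energy, by Ciraolo and Gatti \cite{CG}. For Theorem \ref{t-sym} we use Brock's continuous Steiner symmetrization \cite{Br1,Br2}. As in \cite{CMR}, a nonnegative integral is first shown to be finite and then to be zero.

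\medskip

Section \ref{s-pre} contains the integral estimate and some facts on supersolutions. We prove Proposition \ref{p-rig} in Section \ref{s-rig}, Theorems \ref{t-loc} and \ref{t-glob} and Corollary \ref{c-loc} in Section \ref{s-est}, and Theorem \ref{t-sym} in Section \ref{s-sym}. Appendix \ref{app} gives a short proof of the one result of \cite{Zh} that we use.

\section{Preliminaries}\label{s-pre}

\subsection{The integral estimate}

\begin{definition}\label{def}
A weak solution of \eqref{eq} in an open set $\Omega$ is a function in $W^{1,p}_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ which satisfies \eqref{eq} in the sense of distributions.

A supersolution in $\Omega$ is a function $u:\Omega\to(0,\infty]$, finite a.e., such that $u(x)=\operatorname{ess\,lim\,inf}_{z\to x}u(z)$ for all $x$ and, for all $k>0$, the truncation $T_ku:=\min\{u,k\}$ belongs to $W^{1,p}_\loc(\Omega)$ and satisfies
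\begin{equation}\label{super}
-\Delta_pT_ku\geq u^q\,\mathbf 1_{\{u<k\}}
\end{equation}
in the sense of distributions.
\end{definition}

Supersolutions are lower semicontinuous, hence locally bounded away from zero. A positive weak solution is of class $C^{1,\alpha}_\loc$, with interior estimates in terms of its supremum \cite{DiB,Tol}, and it is real analytic where $\nabla u\neq0$. Moreover $|\nabla u|^{p-2}\nabla u\in W^{1,2}_\loc$ by \cite[Theorem 1.1]{ACF}. We shall need the following classification.

\begin{theorem}[{\cite[Theorem 1.1]{Zh}}]\label{t-zh}
A positive weak solution of \eqref{eq} in $\RR^n$ which attains its supremum is a bubble.
\end{theorem}

Given a positive weak solution $u$, we set, as in \cite{Ou},
$$
v:=u^{-1/\sigma},\qquad X:=|\nabla v|^{p-2}\nabla v,\qquad P:=\tfrac1n\diver X,\qquad E:=\nabla X-P\,\mathrm{Id},
$$
where $(\nabla X)_{ij}=\partial_jX_i$. Then $X\in W^{1,2}_\loc$, the tensor $E$ is traceless, and \eqref{eq} becomes
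\begin{equation}\label{eqv}
vP=\frac{|\nabla v|^p}{p'}+\kappa=\frac{|X|^{p'}}{p'}+\kappa .
\end{equation}
For $v=\VV_{\mu,y}$ we have $X=\mu(x-y)$, $P=\mu$ and $E=0$. By \eqref{eqv}, $P$ is continuous and belongs to $W^{1,2}_\loc$. Since $|X|^{p'-2}X=\nabla v$, differentiating \eqref{eqv} gives
\begin{equation}\label{gradP}
v\,\partial_jP=E_{ij}\,\partial_iv\qquad\text{a.e.},
\end{equation}
with summation over repeated indices. The set $\{X=0\}$ is negligible, because $\nabla X=0$ a.e. on it while $P>0$. Outside this set,
$$
E=A\,(\nabla^2v-PA^{-1}),\qquad A=A(\nabla v),\qquad A(\xi):=|\xi|^{p-2}\Big(\mathrm{Id}+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
$$
Thus $A^{-1/2}EA^{1/2}$ is symmetric. The eigenvalues of $A(\xi)$ are $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$, and therefore
\begin{equation}\label{coerc}
|E|^2\leq C(p)\tr(E^2)\qquad\text{a.e.}
\end{equation}

\begin{proposition}\label{p-key}
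Let $u$ be a positive weak solution of \eqref{eq} in $\Omega$. For all $\mu\in\RR$, $y\in\RR^n$ and $\eta\in C^\infty_0(\Omega)$,
\begin{equation}\label{key}
\int v^{1-n}|E|^2\eta^2\leq C(p)\int v^{1-n}\,|X-\mu(x-y)|^2\,|\nabla\eta|^2 .
\end{equation}
Moreover, if $\overline B_r\subset\Omega$ and $\nabla u\neq0$ on $\partial B_r$, then
\begin{equation}\label{poho}
\int_{\partial B_r}v^{1-n}\langle Ex,x\rangle=0 .
\end{equation}
\end{proposition}

\begin{remark}
For $\mu=0$, \eqref{key} is the estimate of \cite[Corollary 2.4]{CMR}. Formula \eqref{poho} is a Pohozaev identity, in the form used by Schoen \cite{Sch} for $p=2$.
\end{remark}

\begin{proof}
In the sense of distributions $\partial_iE_{ij}=\partial_j\diver X-\partial_jP=(n-1)\partial_jP$. Together with \eqref{gradP} this gives $\partial_i(v^{1-n}E_{ij})=0$. Hence
$$
\int v^{1-n}E_{ij}\,\partial_i\Phi_j=0
$$
for every vector field $\Phi\in W^{1,2}$ with compact support in $\Omega$. Take $\Phi=\eta^2(X-\mu(x-y))$. Since $E$ is traceless,
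$$
\int v^{1-n}\tr(E^2)\,\eta^2=-2\int v^{1-n}\eta\,\big\langle E\,(X-\mu(x-y)),\nabla\eta\big\rangle ,
$$
and \eqref{key} follows from \eqref{coerc} and the Cauchy-Schwarz inequality. The choice $\Phi=\eta x$ gives $\int v^{1-n}\langle Ex,\nabla\eta\rangle=0$. As $E$ is continuous near $\partial B_r$, we get \eqref{poho} by letting $\eta$ be radial and tend to $\mathbf 1_{B_r}$.
\end{proof}

\subsection{Some properties of supersolutions}
The first three lemmas are standard (see \cite{HKM} for the homogeneous equation), and we recall their proofs.

\begin{lemma}\label{l-min}
Let $w_1,w_2\in W^{1,p}_\loc(\Omega)$ satisfy $-\Delta_pw_i\geq f_i$, with $f_i\in L^\infty_\loc(\Omega)$. Then
$$
-\Delta_p\min\{w_1,w_2\}\geq f_1\mathbf 1_{\{w_1\leq w_2\}}+f_2\mathbf 1_{\{w_2<w_1\}} .
$$
\end{lemma}

\begin{proof}
Let $0\leq\psi\in C_0^\infty(\Omega)$ and $\theta:=\min\{(w_1-w_2)_+/\eps,1\}$. Test the first inequality with $(1-\theta)\psi$, the second with $\theta\psi$, and add. The terms containing $\nabla\theta$ have a nonpositive sum, by the monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$. Drop them and let $\eps\to0$.
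\end{proof}

\begin{lemma}\label{l-ext}
If $\Sigma$ has zero $p$-capacity, every positive weak solution in $\Omega\setminus\Sigma$ extends to a supersolution in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-min}, \eqref{super} holds in $\Omega\setminus\Sigma$. Given $0\leq\psi\in C^\infty_0(\Omega)$, choose smooth functions $0\leq\theta_i\leq1$ vanishing near $\Sigma\cap\operatorname{supp}\psi$, with $\theta_i\to1$ a.e. and $\nabla\theta_i\to0$ in $L^p$. The test function $(k-T_ku)(\theta_i\psi)^p$ gives $\|\theta_i\psi\nabla T_ku\|_{L^p}\leq pk\|\nabla(\theta_i\psi)\|_{L^p}$. So $\theta_i\psi\,T_ku$ is bounded in $W^{1,p}$, and $T_ku\in W^{1,p}_\loc(\Omega)$. The test function $\theta_i\psi$ then gives \eqref{super} in $\Omega$. On $\Sigma$ we define $u$ as its essential lower limit, which is positive by the weak Harnack inequality for $T_1u$.
\end{proof}

\begin{lemma}\label{l-weak}
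Let $u$ be a supersolution in $\Omega$, let $G\Subset\Omega$ be open, and let $\varphi\in C^1(\overline G)$ satisfy $\Delta_p\varphi\in L^\infty(G)$ and $-\Delta_p\varphi\leq u^q$ in $G$. Then $\min_{\overline G}(u-\varphi)=\min_{\partial G}(u-\varphi)$.
\end{lemma}

\begin{proof}
If $c<\min_{\partial G}(u-\varphi)$, then $\psi:=(\varphi+c-u)_+$ has compact support in $G$, and for large $k$ it equals $(\varphi+c-T_ku)_+$ and vanishes on $\{u\geq k\}$. Testing both inequalities with $\psi$ and subtracting we find $\nabla\psi=0$. Hence $u\geq\varphi+c$ a.e., and so everywhere, in $G$.
\end{proof}

Equation \eqref{eq} has no comparison principle in general, but one holds for the tail of a bubble. Set $\rho:=(p\kappa)^{1/p'}$ and note that
\begin{equation}\label{dmu}
\partial_\mu\VV_{\mu,y}(x)=\frac{|\mu(x-y)|^{p'}-\rho^{p'}}{p\,\mu^2}.
\end{equation}

\begin{lemma}\label{l-tail}
Let $G=\{r<|x|<L\}$, with $0<r<L\leq\infty$, and suppose that $\mu|x-y|>\rho$ on $\overline G$. If $u$ is a supersolution in a neighborhood of $\overline G$ and $u\geq\UU_{\mu,y}$ on $\partial G$, then $u\geq\UU_{\mu,y}$ in $G$.
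\end{lemma}

\begin{proof}
If $\varphi$ is smooth on $\overline G$, tends to zero at infinity, and satisfies $-\Delta_p\varphi\leq u^q$ in $G$ and $\varphi\leq u$ on $\partial G$, then $\varphi\leq u$ in $G$. This is Lemma \ref{l-weak}, applied on large annuli if $L=\infty$.

Write $t=|x-y|$ and $U_s=\UU_{s,y}$. By \eqref{dmu}, at each point of $\overline G$ the function $s\mapsto U_s$ is strictly decreasing for $s\geq\mu$. Since $t^{-\nu}$ is $p$-harmonic, $u\geq ct^{-\nu}$ in $G$ for some $c>0$, and so $u\geq U_s$ in $G$ for large $s$. Let $s\geq\mu$ be the least value with this property, and assume $s>\mu$. For $0<\eps<1$ let $\varphi=\varphi(t)$ be the decreasing function, vanishing at infinity, with
$$
t^{n-1}|\varphi'|^{p-1}=t^{n-1}|U_s'|^{p-1}+\eps .
$$
Then $-\Delta_p\varphi=U_s^q\leq u^q$ in $G$. For $t\geq\rho/\mu$ the quantity $t^{n-1}|U_s'|^{p-1}$ lies between two positive constants, so
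$$
(1+c\eps)U_s\leq\varphi\leq(1+C\eps)U_s\qquad\text{on }\overline G,
$$
with $c,C>0$ independent of $\eps$. For small $\eps$ we have $\varphi\leq U_\mu\leq u$ on the compact set $\partial G$. Hence $u\geq(1+c\eps)U_s$ in $G$. As $U_{s'}/U_s\to1$ uniformly when $s'\to s$, this contradicts the choice of $s$.
\end{proof}

\section{Rigidity near a bubble}\label{s-rig}

\subsection{Proof of Proposition \ref{p-rig}}
If the statement fails, there are $\Lambda_j\to\infty$, $L_j\in[\Lambda_j,\infty]$ and supersolutions $u_j$ near $\overline B_{L_j}$, which solve \eqref{eq} in $B_{\Lambda_j}$ and satisfy $\sup_{B_{\Lambda_j}}|u_j-\UU|\to0$, such that for each $j$
\begin{equation}\label{alt}
\begin{gathered}
\text{either }L_j<\infty\text{ and }u_j\geq2\,\UU\text{ on }\partial B_{L_j},\\
\text{or }L_j=\infty\text{ and }u_j\text{ is not a bubble.}
\end{gathered}
\end{equation}
Let $v_j,X_j,P_j,E_j$ be associated with $u_j$. Below $j$ is large and constants do not depend on $j$.

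By the $C^{1,\alpha}$ estimates, $v_j\to\VV$ in $C^1_\loc(\RR^n)$, so $X_j\to x$ and $P_j\to1$ locally uniformly. Since $\nabla\VV\neq0$ away from the origin, Schauder estimates give $v_j\to\VV$ in $C^\infty_\loc(\RR^n\setminus\{0\})$. Consequently, whenever $(\mu_j,y_j)\to(1,0)$, the difference $\VV_{\mu_j,y_j}-v_j$ solves a homogeneous linear elliptic equation whose coefficients converge in $C^\infty_\loc(\RR^n\setminus\{0\})$ to those of the linearization of \eqref{eqv} at $\VV$, namely
\begin{equation}\label{lin}
\VV\diver\big(A(\nabla\VV)\nabla w\big)-n(p-1)\langle x,\nabla w\rangle+nw=0 .
\end{equation}
We set
$$
r_0:=2\rho,\qquad B:=B_{4r_0},\qquad\delta_j:=\|E_j\|_{L^2(B)} .
$$
By \eqref{key} with $\mu=1$ and $y=0$, we have $\delta_j\to0$.

\medskip

\noindent{\em Step 1: a bubble below $u_j$, at distance $O(\delta_j)$.} Let $\hat\mu_j$ be the mean of $P_j$ on $B$, and choose $y_j$ so that $X_j-\hat\mu_j(x-y_j)$ has zero mean on $B$. Then $(\hat\mu_j,y_j)\to(1,0)$. In $B$ we have $|\nabla P_j|\leq C|E_j|$ by \eqref{gradP}, and $\nabla(X_j-\hat\mu_jx)=E_j+(P_j-\hat\mu_j)\mathrm{Id}$. Two applications of the Poincar\'e inequality give
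$$
\|P_j-\hat\mu_j\|_{L^2(B)}+\|X_j-\hat\mu_j(x-y_j)\|_{L^2(B)}\leq C\delta_j .
$$
By \eqref{eqv}, $v_j=(\kappa+|X_j|^{p'}/p')/P_j$. Comparing with \eqref{bubble} we get $\|v_j-\VV_{\hat\mu_j,y_j}\|_{L^2(B)}\leq C\delta_j$, and interior estimates for the linear equation yield
$$
|v_j-\VV_{\hat\mu_j,y_j}|\leq C\delta_j\qquad\text{for }r_0\leq|x|\leq3r_0 .
$$
By \eqref{dmu}, on this annulus $\partial_\mu\VV_{\mu,y}$ lies between two positive constants when $(\mu,y)$ is near $(1,0)$. So we can fix $K$ such that, with $\mu_j:=\hat\mu_j+K\delta_j$ and $V_j:=\VV_{\mu_j,y_j}$,
\begin{equation}\label{close}
0\leq V_j-v_j\leq C\delta_j\qquad\text{for }r_0\leq|x|\leq3r_0 .
\end{equation}
Let $U_j:=V_j^{-\sigma}$. Since $U_j/\UU\to1$ uniformly in $\RR^n$, by \eqref{alt} we have $u_j>U_j$ on $\partial B_{L_j}$ if $L_j<\infty$. Lemma \ref{l-tail} now gives
\begin{equation}\label{below}
u_j\geq U_j\qquad\text{in }\overline B_{L_j}\setminus B_{r_0}.
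\end{equation}

\medskip

\noindent{\em Step 2: linearization.} In this step and the next we assume that $\delta_j>0$ along a subsequence. By \eqref{below}, $w_j:=(V_j-v_j)/\delta_j$ is nonnegative outside $B_{r_0}$. By \eqref{close} and the Harnack inequality, $w_j$ is bounded on compact subsets of $\{|x|>r_0\}$. Thus a subsequence converges in $C^2_\loc(\{|x|>r_0\})$ to a solution $w\geq0$ of \eqref{lin}, and
$$
Y_j:=\frac{\mu_j(x-y_j)-X_j}{\delta_j}\longrightarrow Y:=A(\nabla\VV)\nabla w\qquad\text{in }C^1_\loc(\{|x|>r_0\}).
$$
We claim that
\begin{equation}\label{growth}
|Y(x)|\leq C|x|\qquad\text{for }|x|\geq4r_0 .
\end{equation}
The traceless part of $\nabla Y_j$ is $-E_j/\delta_j$. We divide \eqref{poho} by $\delta_j$ and pass to the limit. Since $\VV$ is radial,
$$
\int_{\partial B_r}\Big(\partial_r\big\langle Y,\tfrac x{|x|}\big\rangle-\frac1n\diver Y\Big)=0\qquad\text{for all }r>r_0.
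$$
Let $\psi(r)$ and $\bar w(r)$ be the means of $\langle Y,x/|x|\rangle$ and of $w$ on $\partial B_r$. The mean of $\diver Y$ is $\psi'+(n-1)\psi/r$, so the last identity reads $\psi'=\psi/r$. Hence $\psi$ is a multiple of $r$. On the other hand, $\nabla\VV=r^{\frac1{p-1}}x/|x|$ gives $\psi=(p-1)r^{\frac{p-2}{p-1}}\bar w'$. It follows that
$$
\bar w(r)=c_1r^{p'}+c_2 .
$$
The matrix $A(\nabla\VV)$ is homogeneous of degree $2-p'$ in $x$. Therefore $w(Rx)$ solves \eqref{lin} with the first factor $\VV(x)$ replaced by $R^{-p'}\VV(Rx)$. On $\{\frac12<|x|<4\}$ these equations are elliptic with smooth coefficients, uniformly for $R\geq4r_0$. Since $w\geq0$, the Harnack inequality and the gradient estimate give $|\nabla w|\leq C\bar w(R)/R\leq CR^{p'-1}$ on $B_{2R}\setminus B_R$. This proves \eqref{growth}.

\medskip

\noindent{\em Step 3: the tensor vanishes.} Fix $R\geq4r_0$ and take $\eta\in C_0^\infty(B_{2R})$ with $\eta=1$ on $B_R$ and $|\nabla\eta|\leq C/R$. We apply \eqref{key} to $u_j$ with $(\mu,y)=(\mu_j,y_j)$ and divide by $\delta_j^2$. As $v_j$ is bounded on $B$,
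$$
1\leq\frac C{R^2}\int_{B_{2R}\setminus B_R}v_j^{1-n}|Y_j|^2 ,
$$
with $C$ independent of $R$. Letting $j\to\infty$ and using \eqref{growth}, we obtain
$$
1\leq CR^{\,n+(1-n)p'}=CR^{-\nu},
$$
which is false for large $R$. Hence $\delta_j=0$ for all large $j$.

\medskip

\noindent{\em Step 4: conclusion.} Fix such a $j$. By Step 1, $u_j=U_j$ in $B$ and $u_j\geq U_j$ in $\overline B_{L_j}$. In particular $-\Delta_pU_j\leq u_j^q$. If $L_j<\infty$, then $u_j>U_j$ on $\partial B_{L_j}$, and this contradicts Lemma \ref{l-weak}.

If $L_j=\infty$ we use Hopf's barrier. By \eqref{alt} the open set $\{u_j>U_j\}$ is not empty. So it contains a ball $B_r(z')$ whose closure meets $\{u_j=U_j\}$ in exactly one point $z$. Since $z\notin B$, we have $z\neq y_j$. Let $G$ be a ball centered at $z$ whose closure contains neither $z'$ nor $y_j$, and let
$$
\varphi:=U_j+\eps\big(e^{-\alpha|x-z'|^2}-e^{-\alpha r^2}\big).
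$$
The linearization of $\Delta_p$ at $U_j$ is uniformly elliptic in $G$. Choosing first $\alpha$ large and then $\eps>0$ small, we get $-\Delta_p\varphi\leq-\Delta_pU_j\leq u_j^q$ in $G$ and $\varphi<u_j$ on $\partial G$. Since $\varphi(z)=u_j(z)$, Lemma \ref{l-weak} is contradicted again. \qed

\section{Estimates near the singular set}\label{s-est}

We reach the situation of Proposition \ref{p-rig} through Schoen's well-known selection of points.

\begin{lemma}\label{l-blow}
Let $u_j$ be positive weak solutions of \eqref{eq} near $\overline B_{r_j}(x_j)$, with $r_j^\sigma u_j(x_j)\to\infty$. Then there are $z_j\in B_{r_j}(x_j)$ with $u_j(z_j)\geq u_j(x_j)$ such that the functions
$$
\tilde u_j(x):=\ell_j^\sigma u_j(z_j+\ell_jx),\qquad\ell_j^\sigma:=\UU(0)/u_j(z_j),
$$
solve \eqref{eq} in balls exhausting $\RR^n$ and, along a subsequence, converge to $\UU$ locally uniformly.
\end{lemma}

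\begin{proof}
Let $z_j$ maximize $(r_j-|x-x_j|)^\sigma u_j(x)$ on $\overline B_{r_j}(x_j)$, and set $s_j:=(r_j-|z_j-x_j|)/\ell_j$. Then $u_j(z_j)\geq u_j(x_j)$ and $s_j\to\infty$. In $B_{s_j}$ the function $\tilde u_j$ is a solution, with $\tilde u_j(0)=\UU(0)$ and $\tilde u_j\leq\UU(0)(1-|x|/s_j)^{-\sigma}$. A subsequence converges in $C^1_\loc$ to an entire solution which has its maximum $\UU(0)$ at the origin. The limit is positive by the strong maximum principle, and it equals $\UU$ by Theorem \ref{t-zh}.
\end{proof}

\subsection{Proof of Theorem \ref{t-loc}}
By Lemma \ref{l-ext} and by scaling we may assume (ii) and $R=1$. Let $0\leq\eta\in C_0^\infty(B_2)$. Testing \eqref{super} with $\eta^p(T_ku)^{1-p}$, using Young's inequality and letting $k\to\infty$, we get $\int u^{q+1-p}\eta^p\leq\int|\nabla\eta|^p$. Hence $\inf_{B_2}u\leq C(n,p)$.

If \eqref{main} fails for every constant, there are $u_j$, $\Sigma_j$ and $x_j\in B_1\setminus\Sigma_j$ with
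$$
u_j(x_j)\geq j\big(\dist(x_j,\Sigma_j)^{-\sigma}+\gamma_j^{1-p}\big),\qquad\gamma_j:=\inf_{B_2}u_j .
$$
Since $\gamma_j\leq C$, we have $u_j(x_j)\to\infty$. So Lemma \ref{l-blow} applies with $r_j:=\frac12\min\{\dist(x_j,\Sigma_j),1\}$, and $\ell_j\to0$. Let $L_j:=1/(4\ell_j)$. As $\overline B_{1/4}(z_j)\subset B_2$, the function $\tilde u_j$ is a supersolution near $\overline B_{L_j}$. On $\partial B_{L_j}$ we have $\tilde u_j\geq\ell_j^\sigma\gamma_j$ and $\UU\leq C\ell_j^\nu$. Since $\nu-\sigma=\frac\sigma{p-1}$,
$$
\min_{\partial B_{L_j}}\frac{\tilde u_j}{\UU}\geq c\,\gamma_j\,\ell_j^{-\frac\sigma{p-1}}\geq c\,\gamma_j\,u_j(x_j)^{\frac1{p-1}}\geq c\,j^{\frac1{p-1}} .
$$
For large $j$ this contradicts Proposition \ref{p-rig} (i). \qed

\subsection{Proof of Theorem \ref{t-glob} and of Corollary \ref{c-loc}}
Suppose that the first bound in \eqref{univ} fails for every constant. Then there are supersolutions $u_j$ in $\RR^n$, none of them a bubble, which satisfy the assumptions of Lemma \ref{l-blow}. This contradicts Proposition \ref{p-rig} (ii). In the setting of Corollary \ref{c-loc}, the first bound follows from \eqref{main} on a ball centered at a point of $\Sigma$, because near that point the first term dominates the second.

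In both cases $-\Delta_pu=u^{p/\sigma}u^{p-1}$, with $u^{p/\sigma}\leq Cd(x)^{-p}$ in $B_{d(x)/2}(x)$. Serrin's Harnack inequality \cite{Ser} gives $u\leq Cu(x)$ in $B_{d(x)/8}(x)$. The $C^{1,\alpha}$ estimate for $u(x+d(x)\,\cdot)/u(x)$ then gives the second bound. \qed

\begin{remark}
It is not enough that $u$ extend to a positive $p$-superharmonic function. Indeed, continue $\UU$ outside $B_r$ as $a|x|^{-\nu}+b$ in a $C^1$ way. Then $a>0$ and $b=\kappa\VV(r)^{-\sigma-1}>0$, but with $\Sigma=\RR^n\setminus B_r$ the product $u(0)d(0)^\sigma=\UU(0)r^\sigma$ is arbitrarily large.
\end{remark}

\section{Symmetry with a compact singular set}\label{s-sym}

Let $u$ and $\Sigma$ be as in Theorem \ref{t-sym}, with $u$ extended to a supersolution in $\RR^n$. By Theorem \ref{t-glob},
\begin{equation}\label{decay}
u\leq C|x|^{-\sigma}\qquad\text{and}\qquad|\nabla u|\leq Cu/|x|\qquad\text{for large }|x|.
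\end{equation}
The Hausdorff dimension of $\Sigma$ is at most $n-p<n-1$ (see \cite[Chapter 2]{HKM}). So $\Sigma$ does not disconnect any connected open set, and its projection $\Pi\subset\RR^{n-1}$ along $e_1$ is a compact null set.

We call a pair $(x',c)$, with $x'\notin\Pi$ and $c>0$, \emph{regular} if $c$ is a regular value of the $C^1$ function $u(\cdot,x')$. Regular pairs form an open set, which has full measure by Sard's lemma in one variable. For a regular pair, $\{u(\cdot,x')>c\}$ is a finite union of intervals $(a,b)$ with disjoint closures, which we call \emph{chords}. The endpoints of a chord and its midpoint $m:=\frac{a+b}2$ are locally $C^1$ functions of $(x',c)$. Our aim is to show that $m\leq0$ for every chord, and the main step is the following.

\begin{proposition}\label{p-mid}
If $\Sigma\subset\{x_1<0\}$, then $\nabla m=0$ for every chord with $m>0$.
\end{proposition}

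\subsection{Proof of Proposition \ref{p-mid}}
We first remove the singularities without changing the chords with $m>0$. Define
$$
g(x):=u(x)\quad\text{if }x_1\geq0,\qquad g(x):=\min_{|s|\leq|x_1|}u(s,x')\quad\text{if }x_1\leq0 .
$$
Then $0<g\leq u$ and $g\leq K:=\sup_{\{x_1\geq0\}}u<\infty$.

\begin{lemma}\label{l-g}
We have $g\in W^{1,p}_\loc(\RR^n)$ and $-\Delta_pg\geq g^q$ in $\RR^n$, with equality in $\{x_1>0\}$.
\end{lemma}

\begin{proof}
Let $\ell>0$. In the slab $\{-\ell<x_1<-\ell/2\}$, the function $g$ agrees a.e. with the infimum of the countably many supersolutions
$$
u(-x_1-s,x'),\qquad u(x_1+s,x'),\qquad s\in[0,\ell]\cap\mathbb Q .
$$
List them starting from $u(-x_1,x')$, which is at most $K$, and let $g_i$ be the minimum of the first $i$. Lemma \ref{l-min}, applied to their truncations at a level $k>K$, gives $-\Delta_pg_i\geq g_i^q$. Testing with $(K-g_i)\psi^p$, where $\psi$ is a cutoff function, shows that $g_i$ is bounded in $W^{1,p}_\loc$. Hence the nonnegative measures $-\Delta_pg_i$ have locally bounded mass. Under these two conditions $\nabla g_i\to\nabla g$ in $L^s_\loc$ for all $s<p$, by \cite[Theorem 2.1]{BM}. Thus $-\Delta_pg\geq g^q$ in each slab, and so in $\{x_1<0\}$.

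Near $\{x_1=0\}$ both $u$ and $g$ are locally Lipschitz. There we repeat the proof of Lemma \ref{l-min} with $w_1=u$ and $w_2=g$. This is legitimate because $\theta\psi$ vanishes for $x_1\geq0$.
\end{proof}

We recall what we need about continuous Steiner symmetrization (see \cite{Br1} and \cite[Sections 2 and 3]{Br2}; for its use on the whole space see also \cite{DER}). It is a family of maps $S\mapsto S^\tau$, $\tau\geq0$, on subsets of $\RR$ of finite measure. These maps preserve measure and inclusion, and they translate an interval with midpoint $m$ by $-(1-e^{-\tau})m$. For a function $h\geq0$ on $\RR^n$ vanishing at infinity, $h^\tau$ is defined by applying them to the sets $\{h(\cdot,x')>c\}$. In particular $\Psi(x',h)^\tau=\Psi(x',h^\tau)$ if $\Psi$ is continuous, nondecreasing in $h$, and $\Psi(x',0)=0$. Finally, if $h\in W^{1,p}(\RR^n)$, then $h^\tau\in W^{1,p}(\RR^n)$ and
\begin{equation}\label{ps}
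\int|\nabla h^\tau|^p\leq\int|\nabla h|^p .
\end{equation}

For a chord $(a,b)$ let $\xi:=\nabla u(b,x')$ and $\zeta:=(-\partial_1u,\nabla_{x'}u)(a,x')$. Then $\xi_1,\zeta_1<0$ and, in the variables $(x',c)$,
\begin{equation}\label{ab}
\nabla b=\frac{(\xi',-1)}{|\xi_1|},\qquad-\nabla a=\frac{(\zeta',-1)}{|\zeta_1|}.
\end{equation}
We set
$$
\mathcal D:=\frac{\mathcal B(\xi,\zeta)}{2|\xi_1|}+\frac{\mathcal B(\zeta,\xi)}{2|\zeta_1|},\qquad\mathcal B(\xi,\zeta):=|\xi|^p-|\zeta|^p-p|\zeta|^{p-2}\langle\zeta,\xi-\zeta\rangle .
$$
By strict convexity $\mathcal D\geq0$, with equality only if $\xi=\zeta$. The elementary inequality $\mathcal B(\xi,\zeta)\geq c(p)(|\xi|^{p/2}-|\zeta|^{p/2})^2$ gives
\begin{equation}\label{breg}
\big(|\zeta|^p-|\xi|^p\big)^2\leq C\big(|\xi|+|\zeta|\big)^p\,|\xi_1|\,\mathcal D .
\end{equation}
We write $\sum^+$ for the sum over the chords with $m>0$ of a given regular pair. We also fix a nondecreasing function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, all of whose positive powers are smooth.

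\begin{lemma}\label{l-def}
Let $c_0>0$ be such that $\min\{u,3c_0\}$ is Lipschitz in $\RR^n$, and let $\eta(c):=\chi(c/c_0)$. Then
\begin{equation}\label{deficit}
\iint\eta^2\sump\mathcal D\,dx'dc\leq(p-1)\iint(\eta^2)'\sump m\big(|\zeta|^p-|\xi|^p\big)\,dx'dc<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We discard the pairs with $c=u(0,x')$, which form a closed null set. For the remaining regular pairs, $\{g(\cdot,x')>c\}$ is the union of the intervals $(\alpha,b)$, where $\alpha:=\max\{a,-b\}$ and $(a,b)$ runs over the chords with $b>0$. The midpoint of $(\alpha,b)$ is $m_+:=\max\{m,0\}$. With $\eps:=1-e^{-\tau}$, the set $\{g^\tau(\cdot,x')>c\}$ contains the intervals
\begin{equation}\label{moved}
(\alpha-\eps m_+,\ b-\eps m_+).
\end{equation}
Since $0\leq m_+<b$, it follows that
\begin{equation}\label{left}
g^\tau\geq g\qquad\text{a.e. in }\{x_1<0\}.
\end{equation}
On a compact set of regular pairs and for small $\tau$, the intervals \eqref{moved} are disjoint, so their union is all of $\{g^\tau(\cdot,x')>c\}$. Their endpoints are then locally Lipschitz in $(x',c)$, with $c$-derivatives of fixed sign and bounded away from zero.

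Let $H(s):=\int_0^s\eta^{2/p}$ and $h:=H(g)$. Then $h\in W^{1,p}(\RR^n)$ is bounded and supported in a ball $B_R$, and $h^\tau=H(g^\tau)$.

\medskip

\noindent{\em Step 1.} We claim that
\begin{equation}\label{step1}
\liminf_{\tau\to0}\frac1\tau\int\big(|\nabla h|^p-|\nabla h^\tau|^p\big)\geq\iint\eta^2\sump\mathcal D\,dx'dc .
\end{equation}
Let $\mathcal E_\tau$ be the image of the measure $|\nabla g^\tau|^pdx$ under $x\mapsto(x',g^\tau(x))$, so that $\int|\nabla h^\tau|^p=\int\eta^2d\mathcal E_\tau$. We first check that $\mathcal E_\tau\leq\mathcal E_0$ on $\RR^{n-1}\times(0,\infty)$. Given an open box $Q\times(c',c'')$ with $c'>0$, let $f:=\min\{(g-c')_+,c''-c'\}$ and $\delta(x'):=\dist(x',\RR^{n-1}\setminus Q)$. For $N>0$,
$$
\int|\nabla\min\{f,N\delta\}|^p=\int_{\{f<N\delta\}}|\nabla f|^p+N^p\,\big|\{f\geq N\delta>0\}\big| .
$$
The same formula holds for $f^\tau$, with the same last term. Applying \eqref{ps} to $\min\{f,N\delta\}$ and letting $N\to\infty$, we get $\mathcal E_\tau\leq\mathcal E_0$ on the box. Neither measure charges the faces of a box, so the inequality holds on all Borel sets.

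The energy carried by a family of graphs $x_1=\beta(x',c)$ has density $F(\nabla\beta)$ with respect to $dx'dc$, where $F(z',z_n):=(1+|z'|^2)^{p/2}|z_n|^{1-p}$ is an even function. So, on a compact set of regular pairs and for small $\tau$, the density of $\mathcal E_\tau$ is
$$
\sum_{b>0}\Big(F(\nabla b-\eps\nabla m_+)+F(-\nabla\alpha+\eps\nabla m_+)\Big).
$$
Here $\nabla m_+=0$ a.e. on $\{m\leq0\}$, and $\alpha=a$ on $\{m>0\}$. By \eqref{ab}, $\nabla F(\nabla b)=(p|\xi|^{p-2}\xi',(p-1)|\xi|^p)$, and likewise for $-\nabla a$ and $\zeta$. Collecting the coefficients of $1/|\xi_1|$ and $1/|\zeta_1|$ we find
$$
\big\langle\nabla F(\nabla b)-\nabla F(-\nabla a),\nabla m\big\rangle=\mathcal D .
$$
Thus the density of $(\mathcal E_0-\mathcal E_\tau)/\tau$ converges boundedly a.e. to $\sum^+\mathcal D$ on the compact set. Outside it this measure is nonnegative, and \eqref{step1} follows by exhaustion.

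\medskip

\noindent{\em Step 2.} By the area formula on lines, for a.e. $x$ with $\partial_1g(x)\neq0$ the pair $(x',g(x))$ is regular and $x_1$ is an endpoint of one of the intervals $(\alpha,b)$. Let $\bar m(x)$ be the midpoint of this interval, and set $\bar m=0$ elsewhere. For every bounded Borel function $\Theta$, the same formula gives
\begin{equation}\label{area}
\int\Theta\,\bar m\,\partial_1h\,dx=\iint H'(c)\sump m\,\big(\Theta(a,x')-\Theta(b,x')\big)\,dx'dc .
\end{equation}
We claim that
\begin{equation}\label{step2}
\phi_\tau:=\frac{h^\tau-h}\tau\longrightarrow\bar m\,\partial_1h\qquad\text{in }L^1(\RR^n)\text{ as }\tau\to0 .
\end{equation}
At a.e. point with $\partial_1g\neq0$, \eqref{moved} gives $g^\tau(x)=g\big(x+\eps(\bar m(x)+o(1))e_1\big)$, so the convergence holds pointwise there. Moreover, no interval in a superlevel set of $h$ moves by more than $R\tau$. Hence $h^\tau(x)\geq\min_{|s|\leq R\tau}h(x+se_1)$, and
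$$
\phi_\tau(x)\geq-\frac1\tau\int_{-R\tau}^{R\tau}|\partial_1h(x+se_1)|\,ds .
$$
The right-hand side tends to $-2R|\partial_1h|$ a.e. and in $L^1$, and this limit vanishes where $\partial_1g=0$. Therefore the negative part of $\phi_\tau-\bar m\partial_1h$ tends to zero in $L^1$. Since $\int\phi_\tau=0$ by equimeasurability and $\int\bar m\partial_1h=0$ by \eqref{area}, we get \eqref{step2}.

\medskip

\noindent{\em Step 3.} Let $\omega:=(H')^{p-1}$. By \eqref{left}, the negative part of $\omega(g)\phi_\tau$ belongs to $W^{1,p}_0(\{x_1>0\})$. So this function is admissible in the inequality of Lemma \ref{l-g}, and
$$
\int|\nabla h|^{p-2}\langle\nabla h,\nabla\phi_\tau\rangle+\int\omega'(g)|\nabla g|^p\phi_\tau\geq\int g^q\omega(g)\phi_\tau .
$$
By the convexity of $|\cdot|^p$ we deduce
$$
\frac1\tau\int\big(|\nabla h|^p-|\nabla h^\tau|^p\big)\leq\int\Theta\,\phi_\tau,\qquad\Theta:=p\,\omega'(g)|\nabla g|^p-p\,g^q\omega(g).
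$$
The function $\Theta$ is bounded, because $\min\{g,3c_0\}$ is Lipschitz together with $\min\{u,3c_0\}$. We let $\tau\to0$ and use \eqref{step1}, \eqref{step2} and \eqref{area}. Near the endpoints of a chord with $m>0$ we have $g=u$, so $\Theta(a,x')-\Theta(b,x')=p\,\omega'(c)(|\zeta|^p-|\xi|^p)$. Since $p\,\omega'H'=(p-1)(\eta^2)'$, we arrive at \eqref{deficit}.
\end{proof}

We can now prove Proposition \ref{p-mid}. By Lemma \ref{l-weak}, $\underline u(r):=\min_{\partial B_r}u=\min_{\overline B_r}u$ is nonincreasing. By \eqref{decay}, for large $r$ we have $\underline u(r)\leq Cr^{-\sigma}$ and $\max_{\partial B_r}u\leq C_0\underline u(r)$. Fix $\lambda>1$ with $\lambda^\sigma>8C_0$. The first bound forces $\underline u(R_k)\geq8C_0\underline u(\lambda R_k)$ along some sequence $R_k\to\infty$. Let $c_k:=\underline u(R_k)/4$. Then $c_k\leq CR_k^{-\sigma}$, the set $\{c_k\leq u\leq3c_k\}$ is contained in $\{R_k<|x|<\lambda R_k\}$, and $|\nabla u|\leq Cc_k/R_k$ on $\{u\leq3c_k\}$. So Lemma \ref{l-def} applies to $\eta_k(c):=\chi(c/c_k)$. By \eqref{breg} and the Cauchy-Schwarz inequality,
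\begin{equation}\label{hole}
\iint\eta_k^2\sump\mathcal D\leq C\,I_k^{1/2}\Big(\iint_{\{c<2c_k\}}\eta_k^2\sump\mathcal D\Big)^{1/2},
\end{equation}
where
$$
I_k:=\iint(\eta_k')^2\sump m^2\big(|\xi|+|\zeta|\big)^p|\xi_1|\,dx'dc .
$$
At the right endpoints of the chords $dx'dc=|\xi_1|\,dx$. Hence
$$
I_k\leq C\,c_k^{-2}R_k^2\,(c_k/R_k)^{p+2}R_k^n=C\,c_k^pR_k^{n-p}\leq C .
$$
Letting $k\to\infty$ in \eqref{hole} we first obtain $\iint\sum^+\mathcal D<\infty$. Then the right-hand side of \eqref{hole} tends to zero, and so $\iint\sum^+\mathcal D=0$. By continuity $\xi=\zeta$ for every chord with $m>0$, and \eqref{ab} gives $\nabla m=0$. \qed

\subsection{Proof of Theorem \ref{t-sym}}
Suppose that some chord, at level $c$, has midpoint $m_0>0$. Let $x_0$ and $x_0^*$ be its right and left endpoints in $\RR^n$. We vary the direction, a device used in \cite{DP} for moving planes.

Let $e$ be a unit vector close to $e_1$. The line through $x_0$ with direction $e$ still misses $\Sigma$ and crosses $\{u=c\}$ transversally. It carries a chord ending at $x_0$, whose midpoint is strictly separated from $\Sigma$ by the hyperplane $\langle x,e\rangle=m_0/2$. Proposition \ref{p-mid}, in coordinates adapted to this hyperplane, shows that $u=u\circ S_e$ near $x_0$, where $S_e$ is the reflection exchanging the endpoints of the chord.

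Let $\Omega_0$ and $\Omega_0^*$ be the components of $\{x\notin\Sigma:\nabla u(x)\neq0\}$ containing $x_0$ and $x_0^*$. In the connected set $\Omega_0\setminus S_e\Sigma$, consider the points near which $u=u\circ S_e$. They form an open set. This set is also relatively closed, since at a limit point both functions have nonzero gradient and hence are analytic. So $u=u\circ S_e$ in $\Omega_0\setminus S_e\Sigma$. As $S_ex_0$ is close to $x_0^*$, the same argument applies to $\Omega_0^*$, and $S_e\Omega_0=\Omega_0^*$ up to null sets.

It follows that $S_e$ maps the barycenter $z$ of the bounded open set $\Omega_0\cap\{u>c\}$ to the barycenter $z^*$ of $\Omega_0^*\cap\{u>c\}$. Thus $z^*-z$ is parallel to every $e$ near $e_1$. Hence $z^*=z$, and all the reflections $S_e$ fix $z$. In particular $z_1=m_0$ and $z\notin\Sigma$. For $x$ near $x_0$, the points $S_ex$ fill a neighborhood of $S_{e_1}x$ in the sphere centered at $z$. Therefore $u(x)=\varphi(|x-z|)$ near $x_0^*$, where $\varphi'<0$ and
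$$
J'=r^{n-1}\varphi^q,\qquad J(r):=r^{n-1}|\varphi'(r)|^{p-1}.
$$
Continue $\varphi$ to the maximal interval $(r_1,r_2)$ on which $\varphi>0>\varphi'$. By analytic continuation as above, $u=\varphi(|x-z|)$ in $\{r_1<|x-z|<r_2\}\setminus\Sigma$. Since $J$ is increasing and $u$ is locally bounded away from zero, $r_2=\infty$. If $r_1>0$, then $\varphi$ stays bounded as $r\downarrow r_1$, so by maximality $J(r)\to0$. This is impossible, because testing \eqref{super} with radial cutoff functions gives $\int_{B_r(z)}u^q\leq|\partial B_1|\,J(r)$ for $r>r_1$. Hence $r_1=0$. Since $z\notin\Sigma$, we conclude that $u$ solves \eqref{eq} in all of $\RR^n$ and has its maximum at $z$. By Theorem \ref{t-zh} it is a bubble, against our assumption.

Thus $a\leq-b$ for every chord. Let $x_1>0$ and $x'\notin\Pi$. For a.e. $c<u(x_1,x')$ the pair $(x',c)$ is regular, and the chord containing $x_1$ contains $[-x_1,x_1]$. So $u(s,x')\geq u(x_1,x')$ for $|s|\leq x_1$. The case $x'\in\Pi$ follows from the continuity of $u$ outside $\Sigma$. \qed

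\appendix

\section{Entire solutions attaining their supremum}\label{app}

For completeness we prove Theorem \ref{t-zh}. The result and the strategy, a maximum principle for $P$ with a tangent argument at critical points, are due to Zhang \cite{Zh}. We shorten the proof by using the gradient estimate of \cite{CMR}.

Where $\nabla v\neq0$, let $\mathcal L\phi:=\frac{v^{n-2}}{p-1}\diver(v^{2-n}A\nabla\phi)$, with $A=A(\nabla v)$. Since $A\nabla v=(p-1)X$ and $AE^T=EA$, \eqref{gradP} gives $vA\nabla P=(p-1)EX$. Using $\partial_i(v^{1-n}E_{ij})=0$ and \eqref{eqv} we obtain
\begin{equation}\label{LP}
\mathcal LP=v^{-1}\tr(E^2)\geq0,\qquad\mathcal Lv^s=sv^{s-2}\big(n\kappa-(\sigma-s)|\nabla v|^p\big).
\end{equation}

\begin{lemma}\label{l-smp}
Let $u$ be a positive weak solution of \eqref{eq} in $\RR^n$. If $P$ attains its supremum $\mu$, then $u=\UU_{\mu,y}$ for some $y$.
\end{lemma}

\begin{proof}
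Suppose first that $P=\mu$ at a point where $\nabla v\neq0$, and let $\Omega_0$ be the component of $\{\nabla v\neq0\}$ containing it. By \eqref{LP} and the strong maximum principle, $P=\mu$ and $E=0$ in $\Omega_0$, so $X=\mu(x-y)$ there. Since $X=0$ on $\partial\Omega_0$, we get $\Omega_0=\RR^n\setminus\{y\}$, and $v=\VV_{\mu,y}$ by \eqref{eqv}.

It remains to exclude that $P=\mu$ only at critical points. Assume this, and let $0$ be one of them. Then $v_0:=v(0)=\kappa/\mu$, and $|\nabla v|^p\leq p'\mu(v-v_0)$ by \eqref{eqv}. Hence $0\leq v-v_0\leq w_0$, where $w_0:=\mu^{\frac1{p-1}}|x|^{p'}/p'$. Along a sequence $r\to0$, the functions $r^{-p'}(v(rx)-v_0)$ converge in $C^1_\loc$ to some $w$ with $0\leq w\leq w_0$ and $\Delta_pw=n\mu=\Delta_pw_0$. Since $w(0)=w_0(0)$, the weak comparison principle shows that $w=w_0$ somewhere on $\partial B_1$. As $\nabla w_0\neq0$ in $\RR^n\setminus\{0\}$, the strong maximum principle gives $w\equiv w_0$.

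So there is a small ball $B_r$ such that $\nabla v\neq0$ on $\partial B_r$, and hence $P<\mu$ there. By \eqref{LP} we may also assume $\mathcal Lv>0$ at the noncritical points of $B_r$. For $\eps>0$, the maximum of $P+\eps(v-v_0)$ on $\overline B_r$ is then attained on $\partial B_r$ or at a critical point, where $P=\mu-\mu(v-v_0)/v$. For small $\eps$ this maximum is at most $\mu$. By \eqref{eqv} we get $|\nabla v|^p\leq p'(\mu-\eps v_0)(v-v_0)$ in $B_r$, which is incompatible with $w\equiv w_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-zh}]
Assume $u\leq u(0)$. If $v$ is bounded along a sequence of points, the corresponding translates of $u$ subconverge in $C^1_\loc$ to a positive entire solution. By \cite[Proposition 1.7]{CMR}, a bounded positive entire solution satisfies $|\nabla u|\leq C_\delta u^{\frac{n-1}{n-p}-\delta}$ for every small $\delta>0$. With $s:=\sigma/2$, this implies $P\leq Cv^{s/2}$.

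Let $\eps>0$. Then $P-\eps v^s$ is bounded above, and $v$ is bounded along a maximizing sequence. For the limit of the translates, $P-\eps v^s$ has a maximum at the origin, and \eqref{LP} forces $|\nabla v|^p\leq2n\kappa/\sigma$ there. Hence the maximizing sequence contains a point $x_\eps$ with
$$
v(x_\eps)P(x_\eps)\leq C(n,p),\qquad P(x_\eps)\geq\sup_{\RR^n}\,(P-\eps v^s).
$$
Since $v\geq v(0)$, letting $\eps\to0$ we see that $\mu:=\sup P$ is finite, that $P(x_\eps)\to\mu$, and that $v(x_\eps)$ stays bounded. By Lemma \ref{l-smp}, a limit of the functions $v(x_\eps+\cdot)$ equals $\VV_{\mu,y}$. Its minimum $\kappa/\mu$ is at least $v(0)$. Thus $\mu\leq\kappa/v(0)=P(0)$, and Lemma \ref{l-smp} applies to $u$ itself.
\end{proof}

\end{document}
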